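# The paint number can be exponential in the choice number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paint number $\chi_P$ is the online version of the choice number $\operatorname{ch}$. It is at most exponential in the choice number, but the largest known gap between the two was additive and logarithmic. Noel, and Duraj, Gutowski and Kozik, asked whether $\chi_P$ is bounded by a polynomial in $\operatorname{ch}$. We show that it is not: the largest paint number of an $\ell$-choosable graph is $2^{\Theta(\ell)}$, even among bipartite graphs of large girth. The same construction shows that the ratio of sum-paintability to sum-choosability is unbounded.

## 1. Introduction

A graph $G$ is *$f$-choosable* if it can be properly colored from any lists $L(v)$ with $|L(v)|\ge f(v)$.

The online version is the *$f$-painting game* of Schauz [12] and Zhu [15]. In each round Lister marks a nonempty set of uncolored vertices, and Painter colors an independent subset of it with a new color. Lister wins if, after some round, an uncolored vertex $v$ has been marked $f(v)$ times. If Painter can prevent this, $G$ is *$f$-paintable*.

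The *choice number* $\operatorname{ch}(G)$ and the *paint number* $\chi_P(G)$ are the least constants $f$ for which $G$ is $f$-choosable and $f$-paintable, respectively. Minimizing $\sum_v f(v)$ instead gives the *sum-choosability* $\chi_{SC}(G)$ [8] and the *sum-paintability* $\chi_{SP}(G)$ [4].

Always $\operatorname{ch}\le\chi_P$ and $\chi_{SC}\le\chi_{SP}$. A basic question is how much Painter loses by not seeing the lists in advance. Define
$$p(\ell)=\max\{\chi_P(G):\operatorname{ch}(G)\le \ell\}.$$

### Previous results

Many list coloring theorems hold online with no loss. Examples are the 5-choosability of planar graphs, Galvin's theorem and the Alon–Tarsi theorem [12, 13]. Zhu [15] proved that every $n$-vertex graph satisfies
$$\chi_P(G)\le\chi(G)\ln n+1. \tag{1}$$

A $d$-degenerate graph is $(d+1)$-paintable, by greedy play. Alon [1] showed that the choice number is at least logarithmic in the minimum degree. Saxton and Thomason [11, Theorem 2.1] proved the sharp form: a graph of average degree $d$ has choice number at least $(1-o(1))\log_2d$. Hence
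$$p(\ell)\le 2^{(1+o(1))\ell}. \tag{2}$$

In the other direction, Zhu [15] asked whether $\chi_P-\operatorname{ch}$ is bounded. Duraj, Gutowski and Kozik [5] proved that $\chi_P(K_{m,m})=\log_2m+O(1)$ and that this exceeds $\operatorname{ch}(K_{m,m})$ by $\Theta(\log\log m)$. This gives
$$p(\ell)\ge \ell+\Omega(\log \ell),$$
which is, to my knowledge, the best previous lower bound. Whether $p$ is bounded by a polynomial was asked by Noel [10] and in [5].

### New results

**Theorem 1.** *For every sufficiently large integer $k$ there is a bipartite graph $G$ with $n=2^{90k}$ vertices and maximum degree at most $201k^2\ln k$ such that:*

*(a) $\operatorname{ch}(G)\le 2600\ln k$;*

*(b) every induced subgraph of $G$ with at least $3n/4$ vertices has paint number greater than $k$;*

*(c) at most $n/4$ vertices lie on cycles of length at most $k/\ln k$.*

The constants are not optimized. The main consequence is that (2) is sharp up to the base of the exponential.

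**Corollary 2.** *For large $\ell$,*
$$e^{\ell/2600}\le p(\ell)\le 2^{(1+o(1))\ell}.$$
*The lower bound holds even for bipartite graphs whose girth tends to infinity with $\ell$.*

**Corollary 3.**

*(i) For fixed $r\ge2$, the maximum of $\chi_P(G)/\operatorname{ch}(G)$ over $r$-colorable $n$-vertex graphs is $\Theta(\log n/\log\log n)$. Over all $n$-vertex graphs it lies between $\Omega(\log n/\log\log n)$ and $\ln n+1$.*

*(ii) For large $\Delta$ there are bipartite graphs of maximum degree at most $\Delta$ with $\operatorname{ch}=O(\log\Delta)$ and $\chi_P=\Omega(\sqrt{\Delta/\log\Delta})$.*

*(iii) For infinitely many $n$ there are $n$-vertex bipartite graphs with $\chi_{SC}=O(n\log\log n)$ and $\chi_{SP}=\Theta(n\log n)$.*

For comparison with (ii), Alon and Krivelevich [2] conjectured that bipartite graphs have $\operatorname{ch}=O(\log\Delta)$. Yu and Yu [14] recently disproved this with graphs satisfying $\operatorname{ch}\ge(\log\Delta)^{2-o(1)}$. Part (ii) shows that online, a power of $\Delta$ can be needed.

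Mahoney, Puleo and West [9] discuss two lower bounds for $\chi_{SP}$: the sum-choosability, and the cost $\mathring s$ of their slow-coloring game. They show that $\mathring s\le 2n$ for bipartite graphs. By (iii), both bounds can be off by an unbounded factor on the same graph.

### Outline and sources of ideas

We halve the vertex set repeatedly and place a sparse random bipartite graph inside each resulting block. Expanders at all dyadic scales go back, in another context, to Erdős, Graham and Szemerédi [6].

Lister walks down the tree of blocks. In each round he marks two sets, one of which Painter must leave almost entirely uncolored, and he follows that set. This is a sparse version of the basic move in the chip games of [3, 5].

For the choice number we use two classical ideas. The colors are split at random between the two sides [7], and the remaining conflicts are resolved using the sparseness of small sets in a random graph [2]. A single split does not suffice, since it may fail on an entire block. The main new tool is Lemma 4, which separates the lists of the two sides in all blocks at once, at a cost independent of the number of scales. Its proof uses a stopping-time argument of Calderón–Zygmund type.

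**Notation.** Throughout, $V=\{0,1\}^h$. A *word* is a binary string $w$ of length $|w|\le h$. Its *block* $V_w$ consists of the elements of $V$ with prefix $w$. We write $w\succeq u$ if $u$ is a prefix of $w$, allowing $u=w$. Let $X$ and $Y$ be the sets of elements of $V$ with last bit $0$ and $1$, respectively. Put $X_w=X\cap V_w$ and $Y_w=Y\cap V_w$.

## 2. Separating the lists at every scale

No graph is involved in this section.

**Lemma 4.** *Let $0<\eta\le1$, let $\ell\ge128\ln(54/\eta^3)$ be an integer, and give each $v\in V$ a list $L(v)$ of $\ell$ colors. Then there are sublists $L'(v)\subseteq L(v)$, and a set $E_w\subseteq V_w$ for each word $w$, such that:*

1. *$|L'(v)|\ge\ell/32$ for every $v$;*
2. *$|E_w|\le\eta|V_w|$ for every $w$;*
3. *$L'(x)\cap L'(y)=\varnothing$ whenever $x\in X_w\setminus E_w$ and $y\in Y_w\setminus E_w$.*

**Proof.** Put $K=3/\eta\ge3$ and $\delta=e^{-\ell/128}$. By hypothesis, $\delta\le1/(2K^3)$.

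*Step 1: splits and states.* A *split* is a pair $\sigma=(A,B)$ of disjoint subsets of $\bigcup_vL(v)$. It *uses* the colors in $A\cup B$. Define
$$L_\sigma(v)=\begin{cases}L(v)\cap A&\text{if }v\in X,\\ L(v)\cap B&\text{if }v\in Y.\end{cases}$$
Say that $\sigma$ *starves* $v$ if $|L_\sigma(v)|<\ell/32$. Say that $\sigma$ *crowds* $v$ if it uses more than $\ell/2$ colors of $L(v)$.

A *state* is an ordered pair $\omega=(\sigma,\tau)$ of splits that use no common color. One should think of $\sigma$ as the current split and of $\tau$ as its designated replacement. A *successor* of $(\sigma,\tau)$ is any state of the form $(\tau,\tau')$. Note that $\tau'$ may reuse the colors of $\sigma$.

For a state $\omega=(\sigma,\tau)$ define
$$\psi_\omega(v)=\mathbf 1[\sigma\text{ starves }v]+K\,\mathbf 1[\tau\text{ starves }v]+K^2\,\mathbf 1[\tau\text{ crowds }v].$$
For nonempty $U\subseteq V$, let $\bar\psi_\omega(U)$ be the average of $\psi_\omega$ over $U$.

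*Step 2: a successor with smaller potential.* We claim that for every state $\omega=(\sigma,\tau)$ and every nonempty $U\subseteq V$, some successor $\omega'$ satisfies
$$\bar\psi_{\omega'}(U)\le\frac{\bar\psi_\omega(U)+1}{K}. \tag{3}$$

Choose $\tau'=(A',B')$ at random. Independently, each color not used by $\tau$ goes to $A'$ with probability $1/8$, to $B'$ with probability $1/8$, and otherwise stays unused. Colors used by $\tau$ are not used by $\tau'$. Let $\omega'=(\tau,\tau')$, and fix $v$.

The expected number of colors of $L(v)$ used by $\tau'$ is at most $\ell/4$. By Hoeffding's inequality, $\tau'$ crowds $v$ with probability at most $e^{-\ell/8}\le\delta$.

If $\tau$ does not crowd $v$, then $|L_{\tau'}(v)|$ is binomial with mean $\mu\ge\ell/16$. By Chernoff's inequality, $\tau'$ then starves $v$ with probability at most $e^{-\mu/8}\le\delta$. Therefore
$$
\begin{aligned}
\mathbb E\,\psi_{\omega'}(v)
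&\le \mathbf 1[\tau\text{ starves }v]+K\bigl(\mathbf 1[\tau\text{ crowds }v]+\delta\bigr)+K^2\delta\\
&\le \frac{\psi_\omega(v)}K+2K^2\delta\le\frac{\psi_\omega(v)+1}{K}.
\end{aligned}
$$
Averaging over $U$ proves the claim.

*Step 3: a state for every block.* We assign a state $\omega_w$ to each word $w$ so that
$$\bar\psi_{\omega_w}(V_w)<1. \tag{4}$$

For the empty word, start from any state and apply (3) repeatedly with $U=V$. The iterates of $t\mapsto(t+1)/K$ tend to $1/(K-1)\le1/2$, so (4) holds after finitely many applications.

Suppose $\omega_w$ is defined and $|w|<h$. Let $u\in\{w0,w1\}$. Since $\psi_{\omega_w}\ge0$ and $|V_u|=|V_w|/2$, inequality (4) gives $\bar\psi_{\omega_w}(V_u)<2$.

- If $\bar\psi_{\omega_w}(V_u)<1$, put $\omega_u=\omega_w$.
- Otherwise call $u$ a *switch*. Use (3) to choose a successor $\omega_u$ of $\omega_w$ with
$$\bar\psi_{\omega_u}(V_u)<3/K=\eta. \tag{5}$$

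In both cases (4) holds for $u$.

*Step 4: sublists and exceptional sets.* Each $v\in V$ is itself a word, with $V_v=\{v\}$. Put $L'(v)=L_\sigma(v)$, where $\sigma$ is the first split of $\omega_v$. By (4), $\sigma$ does not starve $v$. This proves assertion 1.

For a word $w$, let $\mathcal F(w)$ be the set of prefix-minimal switches among those properly extending $w$. Their blocks are disjoint subsets of $V_w$. Define
$$E_w=\bigcup_{u\in\mathcal F(w)}\ \bigcup_{u'\in\mathcal F(u)}V_{u'}.$$
Thus $E_w$ consists of those $v\in V_w$ for which at least two prefixes of $v$ longer than $w$ are switches.

Let $u$ be a switch. If $u'\in\mathcal F(u)$, then the parent of $u'$ has state $\omega_u$. As $u'$ is a switch, $\bar\psi_{\omega_u}(V_{u'})\ge1$. Hence, by (5),
$$\sum_{u'\in\mathcal F(u)}|V_{u'}|\le\sum_{v\in V_u}\psi_{\omega_u}(v)<\eta|V_u|.$$
Summing over $u\in\mathcal F(w)$ proves assertion 2.

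Finally, write $\omega_w=((A_1,B_1),(A_2,B_2))$. If $v\in V_w\setminus E_w$, then $\omega_v$ is either $\omega_w$ or a successor of $\omega_w$. Its first split is therefore $(A_1,B_1)$ or $(A_2,B_2)$. So $L'(v)\subseteq A_1\cup A_2$ if $v\in X$, and $L'(v)\subseteq B_1\cup B_2$ if $v\in Y$. These two unions are disjoint because $\omega_w$ is a state. This proves assertion 3. ∎

## 3. The graph

Let $k$ be large; asymptotic notation in this section refers to $k\to\infty$. Set
$$T=10k,\qquad h=9T,\qquad n=2^h,\qquad N=2^{8T},$$
$$D=\lceil20k\ln k\rceil,\qquad\Delta=DT,\qquad\varepsilon=\frac1{8k},\qquad\alpha=\frac1{4\Delta^2}.$$

Let $W$ be the set of words of length less than $T$, so $|W|<2^T$. For $w\in W$ put
$$m_w=|X_{w0}|=|Y_{w1}|=|V_w|/4\ge N/2.$$

For each $w\in W$, choose $D$ uniformly random perfect matchings between $X_{w0}$ and $Y_{w1}$. All choices are independent. Let $H_w$ be the simple graph formed by their union, and let $G$ be the graph on $V$ whose edges are those of all the $H_w$.

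The graph $G$ is bipartite with sides $X$ and $Y$. Each vertex lies in exactly $T$ blocks $V_w$ with $w\in W$. So the maximum degree is at most $\Delta\le201k^2\ln k$.

For $S\subseteq V$, let $\rho_w(S)=|S\cap V_w|/|V_w|$, and let $e_w(S)$ be the number of edges of $H_w$ with both ends in $S$.

**Lemma 5.** *With probability $1-o(1)$, the following three properties hold.*

**(E)** *For every $w\in W$ and every independent set $I$ of $G$,*
$$|I\cap X_{w0}|<\varepsilon m_w\quad\text{or}\quad|I\cap Y_{w1}|<\varepsilon m_w.$$

**(S)** *For every $S\subseteq V$,*
$$\sum_{w\in W:\ \rho_w(S)\le\alpha}e_w(S)\le6|S|\log_2h.$$

**(C)** *At most $n/4$ vertices lie on cycles of length at most $k/\ln k$.*

**Proof.** Consider a uniformly random perfect matching between two sets of size $m$. For $j$ given vertices on one side and a given subset $R$ of the other,
$$\Pr(\text{all }j\text{ vertices are matched into }R)=\binom{|R|}{j}\Big/\binom mj\le\Bigl(\frac{|R|}m\Bigr)^j. \tag{6}$$

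*Proof of (E).* Fix $w$ and put $q=\lceil\varepsilon m_w\rceil$. There are at most $(e/\varepsilon)^{2q}$ ways to choose a $q$-subset of $X_{w0}$ and a $q$-subset of $Y_{w1}$. By (6), a given pair of such sets has no edge of $H_w$ between them with probability at most
$$(1-\varepsilon)^{qD}\le e^{-\varepsilon qD}\le k^{-5q/2}.$$
So (E) fails at $w$ with probability at most $(64e^2k^{-1/2})^q\le e^{-q}$. Since $q\ge N/(16k)$, the sum of these bounds over $W$ is $o(1)$.

*Proof of (S).* Let $\mathcal B$ be the set of numbers $\alpha^{2^i}$, $i=0,1,2,\dots$, that are at least $2^{-h}$. Since $\alpha\le1/4$, every such index satisfies $2^{i+1}\le h$. Hence $|\mathcal B|\le\log_2h$.

We first show that, with probability $1-o(1)$, for all $u\in W$, all $\beta\in\mathcal B$, and all $Z\subseteq V_u$ with $|Z|>\beta^2|V_u|$,
$$\sum_{w\in W:\ w\succeq u,\ \rho_w(Z)\le\beta}e_w(Z)\le6|Z|. \tag{7}$$

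Fix $u,\beta,Z$, and put $z=|Z|$. A *trial* is a pair $(x,M)$, where $M$ is one of the $D$ matchings of a word $w$ occurring in (7), and $x\in Z\cap X_{w0}$. The trial *succeeds* if $M$ matches $x$ into $Z$. There are at most $\Delta z$ trials, and the left side of (7) is at most the number of successes.

Each $w$ occurring in (7) satisfies $|Z\cap Y_{w1}|\le\beta|V_w|=4\beta m_w$. By (6) and the independence of the matchings, any $j$ given trials all succeed with probability at most $(4\beta)^j$. Thus (7) fails with probability at most
$$\binom{\Delta z}{6z}(4\beta)^{6z}\le\Bigl(\frac{4e\Delta\beta}{6}\Bigr)^{6z}\le(2\Delta\beta)^{6z}\le\beta^{3z}.$$
The last step uses $2\Delta=\alpha^{-1/2}\le\beta^{-1/2}$.

For $z>\beta^2|V_u|$, the number of $z$-subsets of $V_u$ is at most $(e/\beta^2)^z$. Let $z_0\ge1$ be the least integer exceeding $\beta^2|V_u|$. As $e\beta\le1/2$, the probability that (7) fails for some $Z$, with $u$ and $\beta$ fixed, is at most
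$$\sum_{z\ge z_0}(e\beta)^z\le2(e\beta)^{z_0}.$$
If $\beta\le N^{-1/4}$, this is at most $6N^{-1/4}$. Otherwise $z_0\ge\sqrt N$, and it is at most $2\cdot2^{-\sqrt N}\le6N^{-1/4}$. Since $N^{-1/4}=2^{-2T}$, a union bound over $u$ and $\beta$ gives total failure probability at most $6\cdot2^{-T}\log_2h=o(1)$.

Now assume (7) always holds, and let $S\subseteq V$. For $\beta\in\mathcal B$ put
$$W_\beta=\{w\in W:\beta^2<\rho_w(S)\le\beta\}.$$
Apply (7) to each prefix-minimal $u\in W_\beta$, with $Z=S\cap V_u$. For $w\succeq u$ we have $\rho_w(Z)=\rho_w(S)$ and $e_w(Z)=e_w(S)$. The blocks of these words $u$ are disjoint, and every word of $W_\beta$ extends one of them. Hence
$$\sum_{w\in W_\beta}e_w(S)\le6|S|.$$
A positive density $\rho_w(S)$ is at least $2^{-h}$. So every $w\in W$ with $0<\rho_w(S)\le\alpha$ belongs to some $W_\beta$. Summing over $\beta\in\mathcal B$ gives (S).

*Proof of (C).* At each vertex, number the at most $\Delta$ matchings that cover it. This numbering can be fixed before the random choices are made. Fix a vertex $v$ and a length $j$ with $4\le j\le k/\ln k$. A sequence of $j$ numbers from $\{1,\dots,\Delta\}$ determines at most one walk $v=v_0,v_1,\dots,v_j$. Every $j$-cycle through $v$ arises this way.

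Fix the sequence and expose the walk one edge at a time. Suppose $v_0,\dots,v_{j-1}$ are distinct. If the last matching is the one just used, then $v_j=v_{j-2}\ne v$. Otherwise $v_j$ is uniform on a set of at least $N/2-j\ge N/4$ vertices. So the sequence produces a cycle with probability at most $4/N$.

Since $\Delta\le k^3$, the probability that $v$ lies on a cycle of length at most $k/\ln k$ is at most
$$8\Delta^{k/\ln k}/N\le8e^{3k}/2^{80k}=o(1).$$
Markov's inequality gives (C). ∎

From now on, fix a graph $G$ satisfying (E), (S) and (C). Property (C) is Theorem 1(c).

## 4. The choice number: proof of Theorem 1(a)

Put
$$\eta=\frac\alpha\Delta=\frac1{4\Delta^3},\qquad\ell=\lceil1280\ln\Delta\rceil.$$
Then $\ell=(2560+o(1))\ln k\le2600\ln k$. Also $54/\eta^3=3456\Delta^9\le\Delta^{10}$, so Lemma 4 applies.

Given any lists of size $\ell$, take the sublists $L'(v)$ and sets $E_w$ from that lemma. Let $\Gamma$ be the spanning subgraph of $G$ consisting of the edges $xy$ with $L'(x)\cap L'(y)\ne\varnothing$. A proper coloring of $\Gamma$ from the lists $L'$ is also a proper coloring of $G$. We show that $\Gamma$ has small degeneracy.

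Let $S\subseteq V$. By (S), the words $w\in W$ with $\rho_w(S)\le\alpha$ contribute at most $6|S|\log_2h$ edges to $\Gamma[S]$.

Suppose instead that $\rho_w(S)>\alpha$. By Lemma 4, every edge of $H_w$ that lies in $\Gamma$ has an end in $E_w$. The number of such edges is at most
$$D|E_w|\le D\eta|V_w|\le\frac{D\eta}\alpha|S\cap V_w|=\frac{|S\cap V_w|}T.$$
Since $\sum_{w\in W}|S\cap V_w|=T|S|$, these words contribute at most $|S|$ edges in total.

Thus $\Gamma[S]$ has at most $(6\log_2h+1)|S|$ edges for every $S$. So every nonempty subgraph of $\Gamma$ has a vertex of degree at most $12\log_2h+2$. On the other hand, $\Delta\ge h$ gives
$$|L'(v)|\ge\ell/32\ge40\ln h>12\log_2h+2.$$
Hence $\Gamma$ can be colored greedily from the lists $L'$. This proves $\operatorname{ch}(G)\le\ell$. ∎

## 5. Lister's strategy: proof of Theorem 1(b)

Let $U\subseteq V$ with $|U|\ge3n/4$. We show that Lister, playing on $G[U]$, can force some vertex to be marked $k$ times and remain uncolored.

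At any moment, call a vertex *live* if it belongs to $U$ and is uncolored. Call all other vertices of $V$ *dead*. For $|w|\le T$, define the current *damage* of $w$ by
$$d(w)=\frac{\text{number of dead vertices in }V_w}{|V_w|/2}.$$
Initially the empty word has damage at most $1/2$. At every moment,
$$d(w)=\tfrac12\bigl(d(w0)+d(w1)\bigr)\qquad(w\in W). \tag{8}$$
Since $|X_w|=|Y_w|=|V_w|/2$, both $X_w$ and $Y_w$ contain live vertices whenever $d(w)<1$.

Lister maintains a word $w$ and counters $a,b,s$ with $|w|=a+b+s$. Initially $w$ is empty and the counters are zero. He preserves two invariants:

**(I1)** Every live vertex of $X_w$ has been marked at least $a$ times, and every live vertex of $Y_w$ at least $b$ times.

**(I2)** $d(w)\le\frac12+2\varepsilon(a+b)-\varepsilon s$.

Suppose $a,b\le k-1$. From (I2) and $d(w)\ge0$ we get $s\le4k+2(a+b)$. Therefore
$$|w|\le4k+3(a+b)<10k=T,$$
so $w\in W$. Lister takes one of the following two steps.

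*Case 1: $d(wi)\le d(w)-\varepsilon$ for some $i\in\{0,1\}$.* Lister replaces $w$ by $wi$ and increases $s$ by one. No round of the game is played. Both invariants are preserved.

*Case 2: $d(w0)$ and $d(w1)$ both exceed $d(w)-\varepsilon$.* By (8), both are less than $d(w)+\varepsilon$. By (I2),
$$d(w)+\varepsilon\le\tfrac12+(4k-3)\varepsilon<1.$$
So $X_{w0}\cup Y_{w1}$ contains live vertices. Lister marks all of them, and Painter colors an independent subset $I$. By (E), at least one of the following options is available, and Lister takes one of them.

- If $|I\cap X_{w0}|<\varepsilon m_w$, replace $w$ by $w0$ and increase $a$ by one.
- If $|I\cap Y_{w1}|<\varepsilon m_w$, replace $w$ by $w1$ and increase $b$ by one.

Invariant (I1) is preserved, because every live vertex on the relevant side of the new block has just been marked.

To check (I2), note that $I\cap V_{w0}=I\cap X_{w0}$ and $I\cap V_{w1}=I\cap Y_{w1}$. Each child block has $2m_w$ vertices. So this round increased the damage of the chosen child by less than $\varepsilon$. Its damage is now less than the old value of $d(w)$ plus $2\varepsilon$, as required.

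Each step lengthens $w$, and $|w|<T$ as long as $a,b\le k-1$. So, unless Lister has already won, he reaches a position with $\max(a,b)=k$ and $a+b\le2k-1$. There (I2) gives
$$d(w)\le\frac12+\frac{4k-2}{8k}<1.$$
Both $X_w$ and $Y_w$ therefore contain live vertices. By (I1), some live vertex has been marked $k$ times. Hence $\chi_P(G[U])>k$.

This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** The upper bound is (2). For the lower bound, apply Theorem 1 with $k=\lfloor e^{\ell/2600}\rfloor$, and delete all vertices on cycles of length at most $k/\ln k$. The remaining graph is bipartite, is $\ell$-choosable, and has girth greater than $k/\ln k$. By (b) and (c), its paint number is at least $k+1>e^{\ell/2600}$. ∎

**Proof of Corollary 3.**

(i) For the lower bounds, take $k=\lfloor(\log_2n)/90\rfloor$ in Theorem 1 and add isolated vertices.

By (2), there is an absolute constant $c>0$ with $\operatorname{ch}(G)\ge c\ln(\chi_P(G)+2)$ for every graph $G$. The function $t/\ln(t+2)$ is increasing for $t>0$. So for $r$-colorable graphs, (1) gives
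$$\frac{\chi_P(G)}{\operatorname{ch}(G)}\le\frac{r\ln n+1}{c\ln(r\ln n+3)}.$$
For arbitrary graphs, (1) and $\chi\le\operatorname{ch}$ bound the ratio by $\ln n+1$.

(ii) Apply Theorem 1 with the largest $k$ for which $201k^2\ln k$ does not exceed the given degree bound.

(iii) Let $G$ be the graph of Theorem 1, so that $k=(\log_2n)/90$. Then
$$\chi_{SC}(G)\le n\operatorname{ch}(G)=O(n\log\log n).$$
If $G$ is $f$-paintable, then $\{v:f(v)\le k\}$ induces a $k$-paintable graph. By Theorem 1(b), this set has fewer than $3n/4$ vertices. Hence $\sum_vf(v)>kn/4$, and $\chi_{SP}(G)=\Omega(n\log n)$. The matching upper bound follows from (1). ∎

**Remark.** Adding a disjoint copy of $K_\ell$ to the graph in Corollary 2 gives a graph with $\chi=\operatorname{ch}=\ell$ and $\chi_P\ge e^{\ell/2600}$. So the gap can be exponential even when the choice number equals the chromatic number.

Two quantitative questions remain open. The first is the correct base in $p(\ell)=2^{\Theta(\ell)}$. The second is whether bipartite graphs of maximum degree $\Delta$ can have paint number $\Delta^{1-o(1)}$.

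## References

[1] N. Alon, Degrees and choice numbers, *Random Structures Algorithms* 16 (2000), 364–368.

[2] N. Alon and M. Krivelevich, The choice number of random bipartite graphs, *Ann. Comb.* 2 (1998), 291–297.

[3] J. A. Aslam and A. Dhagat, On-line algorithms for 2-coloring hypergraphs via chip games, *Theoret. Comput. Sci.* 112 (1993), 355–369.

[4] J. M. Carraher, T. Mahoney, G. J. Puleo and D. B. West, Sum-paintability of generalized theta-graphs, *Graphs Combin.* 31 (2015), 1325–1334.

[5] L. Duraj, G. Gutowski and J. Kozik, Chip games and paintability, *Electron. J. Combin.* 23(3) (2016), P3.3.

[6] P. Erdős, R. L. Graham and E. Szemerédi, On sparse graphs with dense long paths, *Comput. Math. Appl.* 1 (1975), 365–369.

[7] P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.

[8] G. Isaak, Sum list coloring $2\times n$ arrays, *Electron. J. Combin.* 9 (2002), N8.

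[9] T. Mahoney, G. J. Puleo and D. B. West, Online paintability: the slow-coloring game, arXiv:1507.06513.

[10] J. A. Noel, *Choosability of graphs with bounded order: Ohba's conjecture and beyond*, thesis, 2013, arXiv:1309.0225.

[11] D. Saxton and A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015), 925–992; arXiv:1204.6595.

[12] U. Schauz, Mr. Paint and Mrs. Correct, *Electron. J. Combin.* 16 (2009), R77.

[13] U. Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, *Electron. J. Combin.* 17 (2010), R13.

[14] J. Yu and G. Yu, A counterexample to the Alon–Krivelevich conjecture and a new lower bound for choosability of bipartite graphs, arXiv:2610.42094.

[15] X. Zhu, On-line list colouring of graphs, *Electron. J. Combin.* 16 (2009), R127.
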